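\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\epsilon}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Tree embedding by branching Loewner evolution]{A short proof of the tree embedding theorem for branching Loewner evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This work gives a short proof of the tree embedding theorem of Healey and Menon: chordal Loewner evolution driven by branching particles with Coulombic repulsion draws the genealogical tree of the particles in the upper half-plane, with prescribed angles at the branch points. Near each particle, a holomorphic change of variable reduces the Loewner equation to $\dot\xi=1/\xi$. The embedding and the angles both follow from this normal form, with no slit criterion and no distortion estimate. The proof also shows that the edges are piecewise analytic, and it corrects a factor of $2$ in the relation between the repulsion strength and the angles.
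\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Consider the chordal Loewner equation in the upper half-plane $\HH$,
\begin{equation}\label{eq:loewner}
\dot g_t(z)=\sum_{\nu\in\T_t}\frac{1}{g_t(z)-U_\nu(t)},\qquad g_0(z)=z,
\end{equation}
where the $U_\nu(t)$ are the positions of real particles that repel one another, split in two, and die according to a finite tree $\T$. The main theorem of Healey and Menon \cite[Theorem 1]{HM} says that the hull of this evolution is a copy of $\T$, whose branching angles are determined by the strength of the repulsion. Our purpose is to prove this theorem directly from the differential equation. There are three ingredients.
\begin{enumerate}
\item[(a)] Between branching events, the particles are the roots of a polynomial in time and space.
\item[(b)] Near a simple root, \eqref{eq:loewner} is holomorphically equivalent to $\dot\xi=1/\xi$, the equation of a vertical slit. Hence each particle absorbs exactly one point at each time, and the inverse map $g_t^{-1}$ doubles angles there.
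\item[(c)] The blow-up of the polynomial at a branch point is polynomial in the scale. So the branching angle can be read off from an exactly solvable equation.
\end{enumerate}
Apart from the implicit function theorem, we use one standard result \cite[Ch.~1, \S\S7--8]{CL}: if the right side of an ordinary differential equation is holomorphic in all variables and parameters near the graph of a solution over a compact segment, then the solutions with nearby initial data and parameters exist over that segment and depend holomorphically on them.

\subsection{Marked trees}
Let $\T$ be a finite plane tree with root $\emptyset$, and let $p(\nu)$ be the parent of the vertex $\nu$. We assume that $\T$ is \emph{binary}, meaning that no vertex has more than two children, and \emph{marked} by heights with $h_\emptyset=0$ and $h_{p(\nu)}<h_\nu$. We regard $\T$ as a compact metric tree. Its points are the root and the pairs $(\nu,t)$ with $\nu\ne\emptyset$ and $h_{p(\nu)}<t\le h_\nu$. The pair $(\nu,t)$ has height $t$, and $(\nu,h_\nu)$ is the vertex $\nu$.

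Write $\T_{[0,s]}$ for the subtree of points of height at most $s$, and $\T_t=\{\nu: h_{p(\nu)}\le t<h_\nu\}$ for the set of particles alive at time $t$. An \emph{epoch} is an interval $[a,b]$ between two consecutive heights of vertices.

\subsection{Loewner evolution with Coulombic repulsion}
The position $U_\nu$ is a continuous real function on $[h_{p(\nu)},h_\nu)$. It starts from the final position of $p(\nu)$, or from $0$ if $p(\nu)$ is the root. In the interior of each epoch,
\begin{equation}\label{eq:coulomb}
\dot U_\nu(t)=\sum_{\eta\in\T_t\setminus\{\nu\}}\frac{\alpha_t}{U_\nu(t)-U_\eta(t)},
\end{equation}
where the strength $\alpha_t>0$ is constant on the epoch. Siblings are placed on the line in their planar order. Lemma~\ref{lem:heat} shows that these rules determine the $U_\nu$.

A \emph{trajectory} is a solution in $\HH$ of the differential equation in \eqref{eq:loewner}. If $T_z\in(0,\infty]$ is the lifetime of the trajectory $g_t(z)$, the \emph{hull} at time $s$ is $K_s=\{z\in\HH:T_z\le s\}$. The imaginary part of a trajectory increases when time is reversed, so every trajectory extends back to time $0$. Thus $f_t=g_t^{-1}$ maps $\HH$ conformally onto $\HH\setminus K_t$. It sends the value of a trajectory at time $t$ to its initial value.

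\subsection{The embedding theorem}
By the direction of an arc at an endpoint we mean the limit of the directions of the chords from that endpoint.

\begin{theorem}\label{thm:main}
Let $\T$ be a binary marked plane tree whose vertices have distinct heights, and let $\theta_\nu\in(0,\pi/2)$ be given for each vertex $\nu$. On the epoch that begins at $h_\nu$, let the strength in \eqref{eq:coulomb} be
\begin{equation}\label{eq:strength}
\alpha_t=2\Big(\frac{\pi}{\theta_\nu}-2\Big),\qquad\text{that is,}\qquad \theta_\nu=\frac{2\pi}{\alpha_t+4}.
\end{equation}
Then there is a continuous injective map $\E:\T\to\HH\cup\{0\}$ with $\E(\emptyset)=0$ and
\[
\E(\T_{[0,s]})=K_s\cup\{0\}\qquad\text{for all } s\geq0 .
\]
If $\nu\neq\emptyset$ has two children, then the edges from $\E(\nu)$ to the parent, the right child and the left child have directions at $\E(\nu)$. They occur in this counterclockwise order and are separated by the angles $(2\theta_\nu,\,2\pi-4\theta_\nu,\,2\theta_\nu)$. If the root has two children, then the right and left edges leave $0$ with arguments $\theta_\emptyset$ and $\pi-\theta_\emptyset$.
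\end{theorem}

Independent exponential lifetimes give distinct heights almost surely, so we also recover \cite[Corollary 2]{HM}.

\begin{corollary}
Theorem~\ref{thm:main} applies almost surely to a critical binary Galton--Watson tree with exponential lifetimes, conditioned on its number of edges.
\end{corollary}

\begin{remark}[The constant]
In \cite{HM} the strength is printed as $\pi/\theta_\nu-2$. For equation \eqref{eq:loewner} this is too small by a factor of $2$, as Example~\ref{ex:cubic} confirms by hand. The general wedge formula \cite[Proposition 5]{HM} agrees with \eqref{eq:strength}; the factor is lost when it is specialized in \cite[Example 1]{HM}.

Since \eqref{eq:strength} ranges over all positive strengths, Theorem~\ref{thm:main} also covers the printed one. The hull is still an embedding of $\T$, with $\theta_\nu$ replaced by $2\pi\theta_\nu/(\pi+2\theta_\nu)$. By a linear change of time, the printed strength gives the printed angles when the numerators in \eqref{eq:loewner} are $1/2$.
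\end{remark}

\subsection{Slits, heat flow and integrals of motion}
The proof in \cite{HM} obtains simple curves from Schlei\ss inger's multislit criterion \cite{Sch}, which extends the quasiconformal theory of Marshall and Rohde \cite{MR} and Lind \cite{Lind}. As noted there, the Loewner energy method of \cite{AHP} could be used for this step instead. The curves are then extended back to the branching times, and their blow-ups are shown to converge to a wedge in the Hausdorff metric by Gr\"onwall and Koebe estimates. Finally, the angles are doubled by appeal to the square-root singularity of $g_t$.

The plan of blowing up to a wedge and then doubling the angles is due to Healey and Menon, and we keep it. What changes is that a single normal form, Lemma~\ref{lem:normal}, replaces the slit criterion and the estimates, and also proves the doubling. The normal form uses the analyticity of the particle motion. We therefore do not recover the auxiliary results of \cite{HM} on rougher driving functions, which Theorem~\ref{thm:main} does not need. Nor do we discuss its superprocess limits.

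The individual devices have precedents. The correspondence between \eqref{eq:coulomb} and zeros under the backward heat flow is well known \cite{CSV,HallHo}. The backward heat equation and integrals of motion enter the study of multiple $\mathrm{SLE}(0)$ in \cite{ABKM}, and Loewner equations with square-root driving functions are integrated in \cite{KNK}. Exchanging the dependent and independent variables at a pole is a classical method for differential equations in the complex domain \cite{Hille}. The result closest to Propositions~\ref{prop:tip} and~\ref{prop:base} is that of Lind and Tran \cite{LT}. They prove that a single slit with an analytic driving function is analytic in $t$ for $t>0$, and in $\sqrt t$ at its base. Their argument takes the existence of the slit from \cite{MR,Lind} and proceeds by estimates on the backward flow. None of these results is assumed below.

\section{The wedge and the particle polynomial}\label{sec:poly}

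This section contains the explicit computations. We first solve the two equations that will arise as blow-ups, and then write the general evolution in terms of a polynomial. Dots denote derivatives in $t$, and primes denote derivatives in $w$.

\subsection{Two solvable equations}
A single particle at rest gives the equation $\dot w=1/w$. Here $w^2-2t$ is constant, so a solution in $\HH$ that tends to $0$ as $t\uparrow1$ starts from $i\sqrt2$. Two particles at $\pm\sqrt{\alpha t}$ give
\begin{equation}\label{eq:wedge}
\dot w=\frac{2w}{w^2-\alpha t}.
\end{equation}

\begin{lemma}\label{lem:wedge}
Let $\alpha>0$, $\theta=2\pi/(\alpha+4)$ and $\rho=(16\,\alpha^{\alpha/2})^{1/(\alpha+4)}$. Let $w:[0,1)\to\HH$ solve \eqref{eq:wedge}. If $w(t)\to\sqrt\alpha$ as $t\uparrow1$, then $w(0)=\rho e^{i\theta}$. If $w(t)\to-\sqrt\alpha$, then $w(0)=\rho e^{i(\pi-\theta)}$.
\end{lemma}

\begin{proof}
Put $y=w^2-(\alpha+4)t$. As $w\in\HH$, neither $w$ nor $y$ lies in $[0,\infty)$, and we take logarithms with argument in $(0,2\pi)$. By \eqref{eq:wedge},
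\[
\frac{\dot w}{w}=\frac{2}{w^2-\alpha t},\qquad \frac{\dot y}{y}=\frac{-\alpha}{w^2-\alpha t}.
\]
Hence $\alpha\log w+2\log y$ is constant. At $t=0$ it equals $(\alpha+4)\log w(0)$. As $t\uparrow1$ we have $y\to-4$, while $\arg w$ tends to $0$ in the first case and to $\pi$ in the second. The constant is therefore $(\alpha+4)\log\rho+2\pi i$ in the first case and $(\alpha+4)\log\rho+(\alpha+2)\pi i$ in the second.
\end{proof}

\begin{example}\label{ex:cubic}
When $\alpha=2$, the quantity $w^3-6tw$ is constant along \eqref{eq:wedge}. The point $z$ that reaches $\sqrt{2t}$ at time $t$ thus satisfies $z^3=-4\sqrt2\,t^{3/2}$, so $\arg z=\pi/3$. The relation $\alpha=\pi/\theta-2$ would give $\pi/4$.
\end{example}

\subsection{Coulombic repulsion as heat flow}\label{sec:heat}
Fix an epoch $[a,b]$ with strength $\alpha$ and initial positions $x_1\le\dots\le x_n$, no three of which coincide. Define the real polynomial in two variables
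\[
P(t,w)=\exp\Big(-\frac{\alpha}{2}(t-a)\,\partial_w^2\Big)\prod_{j=1}^n(w-x_j),
\]
where the exponential series terminates. It is monic of degree $n$ in $w$ and satisfies $\dot P=-\frac\alpha2P''$.

Let $x$ be an initial position, of multiplicity $m\in\{1,2\}$, and write $P(a,x+w)=\sum_{k\ge m}c_kw^k$ with $c_m\neq0$. The \emph{blow-up at $x$} is
\begin{equation}\label{eq:blowup}
P_\eps(t,w)=\eps^{-m}P(a+\eps^2t,\,x+\eps w)=\exp\Big(-\frac{\alpha t}{2}\,\partial_w^2\Big)\sum_{k\ge m}c_k\eps^{k-m}w^k.
\end{equation}
The last expression is a polynomial in $(\eps,t,w)$, and at $\eps=0$ it reduces to
\begin{equation}\label{eq:P0}
P_0(t,w)=c_1w\quad(m=1),\qquad P_0(t,w)=c_2(w^2-\alpha t)\quad(m=2).
\end{equation}

\begin{lemma}\label{lem:heat}
For $t>a$, the polynomial $P(t,\cdot)$ has simple real roots $U_1(t)<\dots<U_n(t)$. They form the unique ordered solution of \eqref{eq:coulomb} with $U_j(a)=x_j$. Moreover, as $\eps\downarrow0$,
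\begin{equation}\label{eq:v}
U_j(a+\eps^2)=x_j+\eps v_j+O(\eps^2),
\end{equation}
where $v_j=0$ if $x_j$ is simple, and $v_j=-\sqrt\alpha,\ \sqrt\alpha$ for the left and right members of a coincident pair.
\end{lemma}

\begin{proof}
By \eqref{eq:P0}, $P_0(1,\cdot)$ has $m$ simple real roots. Apply the implicit function theorem to $P_\eps(1,\cdot)$ at each of them, for each $x$. For small $\eps>0$ this gives $n$ distinct real roots of $P(a+\eps^2,\cdot)$, which satisfy \eqref{eq:v}. As long as the roots are simple,
\begin{equation}\label{eq:roots}
\dot U_j=-\frac{\dot P}{P'}(t,U_j)=\frac{\alpha P''}{2P'}(t,U_j)=\sum_{k\ne j}\frac{\alpha}{U_j-U_k},
\end{equation}
and so
\[
\frac{d}{dt}\log\prod_{j<k}(U_k-U_j)=\frac1\alpha\sum_j\dot U_j^2\ge0 .
\]
The discriminant therefore never returns to zero, and the roots remain simple and real.

Given any solution of \eqref{eq:coulomb}, put $Q=\prod_j(w-U_j(t))$. By the identities used in \eqref{eq:roots}, $\dot Q+\frac\alpha2Q''$ vanishes at each $U_j$. Its degree in $w$ is less than $n$, so it is zero. The coefficients of $Q$ and $P$ thus solve the same linear initial value problem, and $Q=P$.
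\end{proof}

The particles are distinct at time $b$, so no three coincide at the start of the next epoch. By induction, the lemma applies to every epoch. On $[a,b]$, the Loewner equation now reads
\begin{equation}\label{eq:PP}
\dot w=\frac{P'(t,w)}{P(t,w)}.
\end{equation}

\section{A normal form at the tip of a slit}\label{sec:tip}

We now show that every simple root of $P$ grows a slit. The right side of \eqref{eq:PP} has a pole at such a root, but the singularity disappears when time is regarded as a function of position.

\begin{lemma}[Normal form]\label{lem:normal}
Let $P(t,w)$ be a real polynomial, let $t_0\in\R$, and let $U(t)$ be the holomorphic continuation of a simple real root of $P(t_0,\cdot)$. There is a holomorphic function
\[
W(t,\xi)=U(t)+\xi+O(\xi^2)
\]
near $(t_0,0)$, real for real arguments, such that the substitution $w=W(t,\xi)$ transforms \eqref{eq:PP} into $\dot\xi=1/\xi$.

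If $P$ is a real polynomial in $(\eps,t,w)$ and the hypothesis holds at $\eps=0$, then $W$ is holomorphic in $(\eps,t,\xi)$ near $(0,t_0,0)$, and is again real for real arguments.
\end{lemma}

\begin{proof}
In the variable $u=w-U(t)$, equation \eqref{eq:PP} is $\dot u=1/u+q(t,u)$, where $q$ is holomorphic near $(t_0,0)$ and real for real arguments. The inverted equation
\[
\frac{dt}{du}=\frac{u}{1+u\,q(t,u)}
\]
is regular at $(t_0,0)$. Let $\tau(t,u)$ be the value at $u=0$ of its solution through the point $(t,u)$. Then $\tau$ is holomorphic, real for real arguments, and constant along solutions of either equation. Integration from $0$ to $u$ gives $t-\tau=\frac12u^2+O(u^3)$. Consequently
\[
\xi=u\sqrt{2(t-\tau)/u^2}=u+O(u^2)
\]
is holomorphic and real for real arguments. Since $\xi^2=2(t-\tau)$, we have $\xi\dot\xi=1$ along solutions. Solving for $w$ in terms of $(t,\xi)$ defines $W$. Each step is holomorphic in $\eps$.
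\end{proof}

Since $W$ is real for real arguments and $\partial_\xi W$ is close to $1$, the imaginary parts of $W(t,\xi)$ and $\xi$ have the same sign when $t$ and $\eps$ are real. Let $\sqrt{\ \cdot\ }$ denote the principal branch. For a complex constant $\tau$ near $t_0$, it follows that
\begin{equation}\label{eq:traj}
w_\tau(s)=W\big(s,\,i\sqrt{2(\tau-s)}\,\big)
\end{equation}
solves \eqref{eq:PP} and lies in $\HH$, for real $s$ near $t_0$ with $\tau-s\notin(-\infty,0]$.

\begin{proposition}\label{prop:tip}
Let $[a,b]$ be an epoch, with particles $U_1,\dots,U_n$.
\begin{enumerate}
\item[(i)] For each $j$ and each $t\in(a,b]$, exactly one trajectory tends to $U_j(t)$ as time increases to $t$. Denote its initial point by $\gamma_j(t)\in\HH$.
\item[(ii)] The points $\gamma_1(t),\dots,\gamma_n(t)$ are distinct, and they are precisely the points $z$ with $T_z=t$.
\item[(iii)] The curve $\gamma_j$ is real analytic on $(a,b]$ with $\dot\gamma_j\neq0$. For $t\in(a,b]$,
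\begin{equation}\label{eq:fold}
f_t(U_j(t)+\zeta)=\gamma_j(t)-\tfrac12\dot\gamma_j(t)\,\zeta^2+O(\zeta^3)\qquad\text{as }\zeta\to0\text{ in }\HH.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $t_0\in(a,b]$ and apply Lemma~\ref{lem:normal} to the root $U_j$. This is allowed also for $t_0=b$, because $P$ is a polynomial. Fix $s_0\in(a,t_0)$ close to $t_0$, and for complex $\tau$ with $|\tau-t_0|<t_0-s_0$ set
\[
\Gamma(\tau)=f_{s_0}\big(w_\tau(s_0)\big)\in\HH .
\]
This is the initial point of the trajectory \eqref{eq:traj}. It is a composition of conformal maps, so $\Gamma$ is holomorphic with nonvanishing derivative.

Let $t\le b$ be real and near $t_0$, let $\xi\in\HH$ be small, and put $\tau=t-\xi^2/2$. Then $\tau-s=(t-s)-\xi^2/2$ avoids $(-\infty,0]$ for $s_0\le s\le t$, and $w_\tau(t)=W(t,\xi)$. Therefore
\begin{equation}\label{eq:key}
f_t\big(W(t,\xi)\big)=\Gamma\big(t-\tfrac12\xi^2\big).
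\end{equation}

For real $\tau\le b$ near $t_0$, the trajectory $w_\tau(s)$ tends to $W(\tau,0)=U_j(\tau)$ as $s\uparrow\tau$. Conversely, suppose only that $g_{s_k}(z)\to U_j(t_0)$ along some sequence $s_k\uparrow t_0$. Then $g_{s_k}(z)=W(s_k,\xi_k)$ with $\xi_k\to0$ in $\HH$, and \eqref{eq:key} gives
\begin{equation}\label{eq:unique}
z=\Gamma\big(s_k-\tfrac12\xi_k^2\big)\longrightarrow\Gamma(t_0).
\end{equation}
Since $t_0$ was arbitrary, this proves (i) and shows that $\gamma_j=\Gamma$ near $t_0$. Expanding \eqref{eq:key} at $\xi=0$ gives (iii).

The trajectories of the points $\gamma_j(t_0)$ have distinct real limits at time $t_0$. So these points are distinct and have lifetime $t_0$. Now let $T_z=t_0$, and suppose that $g_s(z)$ accumulates at none of the $U_j(t_0)$ as $s\uparrow t_0$. Then both $\dot g_s(z)$ and
\[
\frac{d}{ds}\log\Im g_s(z)=-\sum_j|g_s(z)-U_j(s)|^{-2}
\]
are bounded near $t_0$. Hence $g_s(z)$ has a limit in $\HH$ and continues past $t_0$, a contradiction. By \eqref{eq:unique}, $z=\gamma_j(t_0)$ for some $j$. This proves (ii).
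\end{proof}

\section{Blow-up at the start of an epoch and the proof of Theorem~\ref{thm:main}}

It remains to see how the curves $\gamma_j$ begin. The next proposition treats newborn and continuing particles together. Combined with \eqref{eq:fold}, it attaches each curve to its predecessor and gives the angle between them.

\begin{proposition}\label{prop:base}
Let $[a,b]$ be an epoch of strength $\alpha$, and let $\rho,\theta$ be as in Lemma~\ref{lem:wedge}. For each $j$ there is a function $Z_j$, holomorphic near $0$, such that
\begin{equation}\label{eq:base}
g_a\big(\gamma_j(a+\eps^2)\big)=x_j+\eps Z_j(\eps)\qquad\text{for small }\eps>0 .
\end{equation}
If $x_j$ is simple, then $Z_j(0)=i\sqrt2$. For the right and left members of a coincident pair, $Z_j(0)$ equals $\rho e^{i\theta}$ and $\rho e^{i(\pi-\theta)}$ respectively.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:base}}
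Let $P_\eps$ be the blow-up \eqref{eq:blowup} at $x_j$. For $\eps>0$, a function $w(s)$ solves
\begin{equation}\label{eq:PPeps}
\dot w=P_\eps'/P_\eps
\end{equation}
exactly when $a+\eps^2s\mapsto x_j+\eps w(s)$ solves \eqref{eq:PP}. Apply Lemma~\ref{lem:normal}, with the parameter $\eps$, at the simple root $v_j$ of $P_0(1,\cdot)$. For a fixed $s_0<1$ close to $1$ and all small $\eps\geq0$, we obtain a solution of \eqref{eq:PPeps} in $\HH$,
\[
w^\eps(s)=W_\eps\big(s,\,i\sqrt{2(1-s)}\,\big),\qquad s_0\le s<1 .
\]
As $s\uparrow1$, it tends to the root of $P_\eps(1,\cdot)$ near $v_j$. For $\eps>0$ this root is $(U_j(a+\eps^2)-x_j)/\eps$, by \eqref{eq:v}. Continue $w^\eps$ backward to time $0$ and set $Z_j(\eps)=w^\eps(0)$. Then \eqref{eq:base} follows from the uniqueness in Proposition~\ref{prop:tip}(i).

The value $w^\eps(s_0)$ is holomorphic in $\eps$. On $[0,s_0]$ the solution $w^0$ stays in a compact subset of $\HH$, where $P_0$ has no zeros, so \eqref{eq:PPeps} is regular along it. Thus $Z_j$ is holomorphic near $\eps=0$. Finally, by \eqref{eq:P0}, $w^0$ solves $\dot w=1/w$ or \eqref{eq:wedge}, and it tends to $v_j$ at time $1$. Its initial value was computed in \S2.1. \qed

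\subsection{Proof of Theorem~\ref{thm:main}}
Set $\E(\emptyset)=0$. Any other point $(\nu,t)$ of $\T$ has $t\in(a,b]$ for a unique epoch $[a,b]$, in which $\nu$ is the $j$th particle for some $j$. Set $\E(\nu,t)=\gamma_j(t)$. By Proposition~\ref{prop:tip}(ii), $\E$ maps the points of height $t>0$ bijectively onto $\{z\in\HH:T_z=t\}$. Hence $\E$ is injective and $\E(\T_{[0,s]})=K_s\cup\{0\}$.

Each $\gamma_j$ is continuous on $(a,b]$, so we need only examine $t\downarrow a$. If $a=0$, then $g_a$ is the identity, and \eqref{eq:base} gives continuity at the root and the stated arguments there.

Let $a>0$. Then $x_j$ is the final position of exactly one particle of the preceding epoch, namely the same particle or its parent. Let $\gamma$ be the curve of that particle in the preceding epoch, and let $D=\dot\gamma(a)\ne0$. Substituting \eqref{eq:base} into \eqref{eq:fold}, applied to the preceding epoch at time $a$, yields
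\begin{equation}\label{eq:vertex}
\gamma_j(a+\eps^2)=f_a\big(x_j+\eps Z_j(\eps)\big)=\gamma(a)-\tfrac12D\,Z_j(0)^2\,\eps^2+O(\eps^3).
\end{equation}
In particular $\gamma_j(t)\to\gamma(a)$ as $t\downarrow a$, so $\E$ is continuous.

Now suppose that $a=h_\nu$ and that $\nu$ has two children. By \eqref{eq:strength}, the angle $\theta$ of this epoch is $\theta_\nu$. The edge from $\E(\nu)=\gamma(a)$ to the parent has direction $-D$. By \eqref{eq:vertex} and Proposition~\ref{prop:base}, the edges to the right and left children have directions
\[
-De^{2i\theta_\nu}\qquad\text{and}\qquad -De^{i(2\pi-2\theta_\nu)} .
\]
Since $0<2\theta_\nu<\pi$, the three directions are in counterclockwise order, and the angles between them are $2\theta_\nu$, $2\pi-4\theta_\nu$ and $2\theta_\nu$. \qed

\begin{remark}[Regularity of the edges]
The edges are real analytic within each epoch, by Proposition~\ref{prop:tip}. By \eqref{eq:key}, $f_a$ extends holomorphically across $x_j$, so \eqref{eq:vertex} is a convergent power series in $\eps=\sqrt{t-a}$. For a continuing particle $Z_j(0)^2=-2$, and hence $\dot\gamma_j(t)\to D$ as $t\downarrow a$. Each edge is therefore a $C^1$ arc, with no corner at the times when other particles branch or die.
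\end{remark}

\end{document}
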